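# Non-divergence operators with measurable coefficients on arbitrary open sets: holomorphic semigroups, maximal regularity and regular boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniformly elliptic operators in non-divergence form with merely measurable coefficients generate bounded holomorphic semigroups, with Dirichlet conditions on arbitrary open sets. On $L^p$, for $p>n-\varepsilon$, they have a bounded $H^\infty$-calculus and maximal regularity. We also determine the bounded open sets on which every operator with continuous coefficients generates a semigroup on $C_0(\Omega)$: each boundary point must be regular for the $p$-Laplacian for some $p<2$. The same method gives a necessary and sufficient Wiener criterion for Isaacs equations.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let
$$Lu=a:D^2u+b\cdot\nabla u+cu .$$
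The coefficients are real, bounded and measurable, $a$ is symmetric, and
$$I\le a\le\kappa I,\qquad \|b\|_\infty\operatorname{diam}\Omega\le K,\qquad c\le0. \tag{1.1}$$
For unbounded $\Omega$ the second condition means $b=0$. We write $C_0(\Omega)$ for the uniform closure of $C_c(\Omega)$, and $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$.

### Previous results

*Generation in the supremum norm.* For continuous $a$ and smooth domains this is Stewart's theorem; see [Lu]. Arendt and Schätzle [AS] proved it for $a\in C(\overline\Omega)$ and bounded $\Omega$ that is *$L$-regular*. This means that the Dirichlet problem for $L$ is solvable in $C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ for all continuous data. A uniform exterior cone condition suffices. They recently treated unbounded domains with a local cone condition [AS2].

*$L^p$-theory.* Maximal regularity is known when second derivatives can be estimated, notably for VMO coefficients [Kr]. A bounded $H^\infty$-calculus is known for small BMO coefficients on $\mathbb R^n$ [DY] and for Hölder coefficients on smooth domains [DDHPV]. See [EHH] for a weighted $L^2$-theory covering small BMO coefficients. For general measurable $a$ there are no such derivative estimates: even the interior $W^{1,1}$ estimate fails in dimension three [LST]. Escauriaza [Es] proved weighted Gaussian bounds for real times.

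*Regular boundaries.* Arendt and Schätzle ask how $L$-regularity and Wiener regularity are related. They agree for Dini coefficients (Krylov) and for coefficients of Dini mean oscillation [DKK], but not for continuous coefficients [Mi]. Landis [La] gave a sufficient condition using Riesz capacities. Bauman's test [Ba] treats one operator at a time, through its own Green function.

### New results

For measurable coefficients the Dirichlet problem is defined by approximation. Let $D_1\Subset D_2\Subset\cdots$ be smooth bounded open sets exhausting $\Omega$. Let $L_k$ have smooth coefficients that obey the same bounds as those of $L$ and converge to them a.e. Let $R_{jk}(\lambda)f$ be the solution of $(\lambda-L_k)u=f$ in $D_j$, $u=0$ on $\partial D_j$, extended by zero.

A *realization* of $-L$ in $L^p(\Omega)$ is an operator $A_p$ with
$$(\lambda+A_p)^{-1}=\lim_{j\to\infty}\lim_{k\to\infty}R_{jk}(\lambda)\quad\text{strongly, for }\lambda>0 .$$
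For $n\ge3$ such limits can depend on the approximation [Na]. Our estimates hold for all of them.

**Theorem A.** There are $\delta\in(0,\pi/4)$ and $p_0\in(1,n)$, depending only on $n,\kappa,K$, with the following properties. Every sequence $(L_k)$ has a subsequence that defines realizations $A_p$ for all $p\in(p_0,\infty)$. They are densely defined. If $u\in C_0(\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ and $u,Lu\in L^p$, then $u\in D(A_p)$ and $A_pu=-Lu$. With constants depending only on $n,\kappa,K$ and the exponents:

**(a)** $\|\lambda(\lambda+A_p)^{-1}\|\le C$ for $\lambda\in\Sigma_{\pi/2+\delta}$. The operator $-A_p$ generates a positive bounded holomorphic $C_0$-semigroup.

**(b)** $A_p$ has a bounded $H^\infty(\Sigma_{\pi/2-\delta/2})$-calculus.

**(c)** For $1<q<\infty$, the solution of $u'+A_pu=f$, $u(0)=0$, satisfies
$$\|u'\|_{L^q(0,\infty;L^p)}+\|A_pu\|_{L^q(0,\infty;L^p)}\le C\|f\|_{L^q(0,\infty;L^p)} .$$

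**(d)** If $\Omega$ is bounded, the estimate in (a) also holds in the supremum norm. The part of $-A_p$ in $C_0(\Omega)$ generates a $C_0$-semigroup if and only if $e:=(1+A_p)^{-1}1\in C_0(\Omega)$. That semigroup is then bounded and holomorphic. This is the case if
$$\limsup_{r\to0}r^{-n}|B(x_0,r)\setminus\Omega|>0\quad\text{for every }x_0\in\partial\Omega .$$

**(e)** Suppose $\Omega$ is bounded and $a$ extends to a VMO field on $\mathbb R^n$ with the same bounds, as when $a\in C(\overline\Omega)$. Then the realization is unique. Taking $L_k$ by mollification, (a)–(c) hold for all $1<p<\infty$, with constants depending also on $a$ and $\operatorname{diam}\Omega$.

The theorem contains a priori estimates that involve no choice of realization. For example, for every measurable $a$ with $I\le a\le\kappa I$ and every $u\in C_c^\infty(\mathbb R^{n+1})$,
$$\|\partial_tu\|_{L^p}\le C(n,\kappa,p)\,\|\partial_tu-a(x):D^2u\|_{L^p},\qquad n\le p<\infty .$$
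No exponent $p<n$ works in Theorem A for all $\kappa$ (Section 7).

For $x_0\in\partial\Omega$ put $r_k=2^{-k}$ and $E_k=\overline B(x_0,r_k)\setminus\Omega$, for $k\ge1$. Define
$$\gamma_k(p)=\Big(r_k^{\,p-n}\operatorname{cap}_p\big(E_k,B(x_0,2r_k)\big)\Big)^{1/(p-1)} .$$
By Maz'ya and Kilpeläinen–Malý [KM], $x_0$ is regular for the $p$-Laplacian exactly when $\sum_k\gamma_k(p)=\infty$. Let $\mathcal H^\alpha_\infty$ denote Hausdorff content.

**Theorem B.** For a bounded open set $\Omega$ the following are equivalent.

1. $\Omega$ is $L$-regular for every $L$ with $a\in C(\overline\Omega)$, whatever $\kappa$ and $K$. Equivalently, every such $L$ generates a holomorphic $C_0$-semigroup on $C_0(\Omega)$.
2. For each $x_0\in\partial\Omega$ there is $p\in(1,2)$ with $\sum_k\gamma_k(p)=\infty$.
3. For each $x_0\in\partial\Omega$ there is $\alpha>n-2$ with $\sum_kr_k^{-\alpha}\mathcal H^\alpha_\infty(E_k)=\infty$.

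The sufficiency of these conditions is essentially due to Landis. The new part is their necessity.

Finally, let $F$ be a uniformly elliptic function of symmetric matrices, positively homogeneous of degree one, and let $\tilde F(X)=-F(-X)$. Define
$$c_k(F)=\inf_v\ \inf_{B(x_0,r_k)}v ,$$
where $v\ge0$ ranges over the lower semicontinuous viscosity supersolutions of $F(D^2v)=0$ in $B(x_0,2r_k)$ with $v\ge1$ on $E_k$. Call $x_0$ regular if, for all continuous data, the upper and lower Perron solutions attain the data at $x_0$.

**Theorem C.** A boundary point of a bounded open set is regular for $F(D^2u)=0$ if and only if $\sum_kc_k(F)=\sum_kc_k(\tilde F)=\infty$.

Lee and Lee [LL] proved sufficiency for a criterion of this form. They obtained a necessary condition only for concave $F$ whose fundamental solution has exponent less than one.

## 2. The resolvent in the supremum norm

Sections 2–5 concern a smooth model. The set $D$ is smooth and open, with $\overline D\subset(0,1)^n$. The coefficients are smooth and $\mathbb Z^n$-periodic, with $I\le a\le\kappa I$, $|b|\le3K$ and $c\le0$. Constants depend only on $n,\kappa,K$ and the exponents in use. In particular, they do not depend on $D$.

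Put $L_0=L-c$. Let $A=-L$ with Dirichlet conditions on $D$, and write $T(t)=e^{-tA}$ and $R(\lambda)=(\lambda+A)^{-1}$. Functions on $D$ are extended by zero. Let $P(t)$ be the Markov semigroup of $L_0$ on $\mathbb R^n$. The maximum principle gives $|T(t)f|\le P(t)|f|$.

We use the Aleksandrov–Bakelman–Pucci (ABP) estimate and the Krylov–Safonov theory [KS], [GT, Ch. 9], [Li, Ch. VII]. The parabolic weak Harnack inequality says that if $0\le z\in W^{2,1}_{n+1}$ and $z_t-L_0z\ge0$ in $B_1\times(-20,0)$, then
$$\|z\|_{L^\varepsilon(B_{1/2}\times(-16,-1))}\le Cz(0,0). \tag{2.1}$$
Here $\varepsilon$ and $C$ depend only on $n,\kappa$ and a bound for the drift.

The starting observation is that $\operatorname{Re}(e^{i\tau t}u(x))$ is nonpositive half of the time, at every $x$. This supplies the measure information needed in (2.1), whatever the boundary looks like.

**Lemma 1.** There are $\delta\in(0,\pi/4)$ and $\theta,\lambda_0\in(0,1)$ such that $R(\lambda)$ exists on $\Sigma:=\Sigma_{\pi/2+\delta}$ and satisfies the following bounds. If $|\lambda|\le\lambda_0$, then $\|R(\lambda)\|_{\infty\to\infty}\le1/\lambda_0$. If $|\lambda|\ge\lambda_0$ and $\rho=|\lambda|^{-1/2}$, then
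$$|\lambda R(\lambda)f(x)|\le40\sum_{k\ge0}(1-\theta)^k\|f\|_{L^\infty(B(x,(k+1)\rho))}. \tag{2.2}$$

*Proof.* The maximum principle gives $\|A^{-1}\|_{\infty\to\infty}\le C_0$ with $C_0\ge1$. For $\lambda_0=1/(2C_0)$, the first bound follows from a Neumann series.

Let $|\lambda|\ge\lambda_0$, and let $u$ solve $\lambda u-Lu=f\in L^\infty(D)$ with zero boundary values. We claim that
$$|u(x)|\le(1-\theta)\sup_{B(x,\rho)}|u|+40\rho^2\|f\|_{L^\infty(B(x,\rho))}. \tag{2.3}$$
Rescale so that $x=0$ and $|\lambda|=1$. The drift is then at most $3K\lambda_0^{-1/2}$. Multiplying by a unimodular constant, assume $u(0)\ge0$. Set
$$m=\sup_{B_1}|u|,\qquad g=\|f\|_{L^\infty(B_1)},\qquad \beta=e^{20\delta},\qquad v(y,t)=\operatorname{Re}\big(e^{\lambda t}u(y)\big).$$
For $-20\le t\le0$ we have $|e^{\lambda t}|\le\beta$. In $D$ we have $v_t-Lv=\operatorname{Re}(e^{\lambda t}f)$.

Let $\phi$ be smooth and convex, zero on a neighbourhood of $(-\infty,0]$, with $0\le\phi'\le1$. Then $\phi(v)$ vanishes near $\partial D$. Since $cv\phi'(v)\le0$, it satisfies $(\partial_t-L_0)\phi(v)\le\beta g$ on all of $B_1\times(-20,0)$. Hence
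$$z=\beta m+\beta g\,(t+20)-\phi(v)$$
is a nonnegative supersolution there.

For each $y\in B_1$, the set of $t\in(-16,-1)$ with $v(y,t)\le2m/3$ has measure at least $\pi$. Indeed, if $|\operatorname{Im}\lambda|\ge1/2$, the interval contains a full period of $e^{it\operatorname{Im}\lambda}$. That period has length at least $2\pi$, and $v\le0$ on half of it. Otherwise $\operatorname{Re}\lambda>1/2$, and $|v|\le e^{-1/2}m\le2m/3$ on the whole interval.

On this set $z\ge m/3$. So (2.1) gives $z(0,0)\ge2\theta m$, with $\theta\in(0,1/2)$ independent of $\delta$. Letting $\phi$ tend to the positive part yields
$$u(0)\le(\beta-2\theta)m+20\beta g .$$
Choose $\delta$ so that $\beta\le1+\theta$. This proves (2.3).

Iterating (2.3) gives (2.2) for $u$. In particular $\lambda+A$ is injective. It is therefore invertible, since $A$ has compact resolvent. ∎

## 3. The invariant measure

Let $W>0$ be a smooth periodic solution of $L_0^*W=0$, that is, an invariant density on the torus. Put $d\mu=W\,dx$ on $\mathbb R^n$. Periodization gives
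$$\int L_0\phi\,d\mu=0\quad(\phi\in C_c^2),\qquad \int P(t)f\,d\mu=\int f\,d\mu\quad(f\ge0). \tag{3.1}$$
The next lemma goes back to Bauman and Fabes–Stroock [FS]. We include a proof that covers the drift.

**Lemma 2.** The measure $\mu$ is doubling. There is $p_0\in(1,n)$ such that, for $q=p_0$ and all balls $B$,
$$\frac1{\mu(B)}\int_B|f|\,d\mu\le C\Big(\frac1{|B|}\int_B|f|^q\,dx\Big)^{1/q}. \tag{3.2}$$
If $C$ may depend on the VMO modulus of $a$, then (3.2) holds for every $q>1$.

*Proof.* Inequality (3.2) is the dual form of the reverse Hölder inequality for $W$ with exponent $q'$. By periodicity, it suffices to prove both assertions for balls of radius at most $4\sqrt n$. We rescale such a ball to $B_1$. The drift stays bounded.

*Doubling.* For $\phi=(1-|x|^2)_+^N$ and $|x|<1$,
$$L_0\phi=N(1-|x|^2)^{N-2}\big[4(N-1)\,ax\cdot x-2(1-|x|^2)(\operatorname{tr}a+b\cdot x)\big].$$
For a large fixed $N$, the bracket is at least $1$ when $|x|\ge1/4$. Thus (3.1) gives $\mu(B_{1/2})\le C\mu(B_{1/4})$.

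*The case $q=n$.* Let $0\le f\in C_c^\infty(B_1)$. Solve $-L_0w=f$ in $B_2$ with $w=0$ on $\partial B_2$. For a large fixed $N$, the function $\psi=e^{4N}-e^{N|x|^2}$ satisfies $\psi\ge1$ on $B_1$ and $L_0\psi\le0$ on $B_2\setminus B_1$. By the maximum principle, $h=\|w\|_\infty\psi-w$ is nonnegative in $B_2$. It vanishes on $\partial B_2$, so Green's formula gives
$$\int_{B_2}L_0h\,d\mu=\int_{\partial B_2}W\,(a\nu\cdot\nu)\,\partial_\nu h\le0 .$$
Therefore, by ABP and doubling,
$$\int f\,d\mu\le C\mu(B_2)\|w\|_\infty\le C\mu(B_1)\|f\|_{L^n}. \tag{3.3}$$
Gehring's lemma improves the exponent $n$ to some $p_0<n$.

*VMO coefficients.* Suppose (3.2) holds for $q_1\le n$. Let $1<q<q_1$ with $1/q-1/n\le1/q_1$. Apply (3.1) to $\chi w$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. The Sobolev embedding and the $W^{2,q}$ estimate [CFL], [Kr] give
$$\int f\,d\mu\le C\int_{B_2}(|w|+|\nabla w|)\,d\mu\le C\mu(B_2)\|w\|_{W^{1,q_1}}\le C\mu(B_1)\|f\|_{L^q}.$$
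Finitely many such steps reach any $q>1$. ∎

For $s>1$ define
$$\langle f\rangle_B=\Big(\frac1{\mu(B)}\int_B|f|^s\,d\mu\Big)^{1/s},\qquad M_sf(x)=\sup_{B\ni x}\langle f\rangle_B .$$
By (3.2) and the Hardy–Littlewood maximal theorem,
$$\|M_sf\|_{L^p(dx)}\le C\|f\|_{L^p(dx)}\qquad\text{if }p>qs. \tag{3.4}$$
The reverse Hölder inequality also makes $W$ an $A_\infty$ weight [St, Ch. V]. So there is $\vartheta>0$ such that, for all cubes $Q$ and measurable $E\subset Q$,
$$|E|/|Q|\le C\big(\mu(E)/\mu(Q)\big)^\vartheta. \tag{3.5}$$

## 4. A pointwise bound for the complex resolvent

**Proposition 3.** For each $s>1$ there are $\eta,C>0$ such that, for $f\in L^\infty(D)$ and $\lambda\in\Sigma$,
$$|\lambda R(\lambda)f(x)|\le C\sup_{r>0}e^{-\eta r|\lambda|^{1/2}}\langle f\rangle_{B(x,r)}\le CM_sf(x). \tag{4.1}$$
Moreover, for each cube $Q$ of side $\ell\le1$,
$$\sup_Q|T(\ell^2)f|\le C\inf_QM_sf. \tag{4.2}$$

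*Proof.* Fix $\eta\in(0,1/s')$ with $(1-\theta)e^\eta<1$. For $0<\rho\le\rho_0:=\lambda_0^{-1/2}$ put
$$H_\rho(x)=\sup_{r\ge\rho}e^{-\eta r/\rho}\langle f\rangle_{B(x,r)} .$$
Since $B(y,r)\subset B(x,r+|x-y|)$, doubling gives, for some $N$,
$$H_\rho(y)\le C(1+|x-y|/\rho)^Ne^{\eta|x-y|/\rho}H_\rho(x). \tag{4.3}$$

We first bound the semigroup. For bounded $g\ge0$, the parabolic Harnack inequality and (3.1) give
$$P(\rho^2)g(x)\le C\inf_{B(x,\rho)}P(2\rho^2)g\le\frac C{\mu(B(x,\rho))}\int g\,d\mu .$$
For large $C$, the function $\exp\big(Ct/\rho^2+(1+|y-x|^2/\rho^2)^{1/2}\big)$ is a supersolution in $(y,t)$. Hence
$$P(\rho^2)\mathbf 1_{\{|y-x|\ge k\rho\}}(x)\le Ce^{-k}.$$
Apply Hölder's inequality for the transition probability on each shell $k\rho\le|y-x|<(k+1)\rho$. The last two bounds and doubling yield
$$|T(\rho^2)f(x)|\le C\sum_{k\ge0}e^{-k/s'}(k+1)^N\langle f\rangle_{B(x,(k+1)\rho)}\le CH_\rho(x). \tag{4.4}$$
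Together with (4.3), this proves (4.2).

For the resolvent we use the identity
$$\lambda R(\lambda)f=\lambda\int_0^{\rho^2}e^{-\lambda t}T(t)f\,dt+e^{-\lambda\rho^2}\lambda R(\lambda)T(\rho^2)f .$$
If $|\lambda|\ge\lambda_0$, take $\rho=|\lambda|^{-1/2}$. By (4.4), the first term is at most $C\sup_{\rho'\le\rho}H_{\rho'}(x)$. By (2.2), (4.4) and (4.3), the second is at most
$$C\sum_{k\ge0}(1-\theta)^k(k+2)^Ne^{\eta(k+1)}H_\rho(x)\le CH_\rho(x).$$
This proves (4.1) in that case.

If $|\lambda|<\lambda_0$, take $\rho=\rho_0$ and use the first bound of Lemma 1. For $x\in D$ we obtain $|\lambda R(\lambda)f(x)|\le C\sup_r\langle f\rangle_{B(x,r)}$. Since $f$ is supported in $D$, only radii $r\le\sqrt n$ matter. For these radii the exponential factor in (4.1) is bounded below. ∎

## 5. The functional calculus

Let $\omega=\pi/2-\delta/2$. Let $H_0^\infty(\Sigma_\omega)$ consist of the holomorphic functions with $|\varphi(z)|\le C\min(|z|,|z|^{-1})^\varepsilon$ for some $C,\varepsilon>0$. For such $\varphi$,
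$$\varphi(A)=\frac1{2\pi i}\int_\Gamma\varphi(z)(z-A)^{-1}dz,\qquad\Gamma=\partial\Sigma_{\pi/2-3\delta/4}. \tag{5.1}$$
A bounded $H^\infty(\Sigma_\omega)$-calculus means that $\|\varphi(A)\|\le C\|\varphi\|_\infty$ for all these $\varphi$.

We use three published results about sectorial operators on $L^r$-spaces, $1<r<\infty$.

- **(F1)** If $-A$ generates a positive contraction semigroup, then $A$ has a bounded $H^\infty$-calculus of every angle greater than $\pi/2$. This is Coifman–Weiss transference; see [HP].
- **(F2)** Suppose $A$ has a bounded $H^\infty$-calculus of some angle, and $\{\lambda(\lambda+A)^{-1}:\lambda\in\Sigma_{\pi-\omega_0}\}$ is $R$-bounded. Then $A$ has a bounded $H^\infty$-calculus of every angle greater than $\omega_0$ [KW, Prop. 5.1].
- **(F3)** A bounded $H^\infty$-calculus of angle less than $\pi/2$ implies maximal $L^q$-regularity on $(0,\infty)$ for $1<q<\infty$ [DV], [KW].

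The resulting constants are uniform over families that satisfy the hypotheses uniformly. To see this, apply the results to $\ell^r$-direct sums.

By (3.1) and Jensen's inequality, $T(t)$ is a positive contraction on $L^r(D,\mu)$. Use (4.1) with $s<\min(r,2)$, together with the Fefferman–Stein vector-valued maximal inequality for the doubling measure $\mu$. This gives
$$\Big\|\Big(\sum_i|\lambda_iR(\lambda_i)f_i|^2\Big)^{1/2}\Big\|_{L^r(\mu)}\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{L^r(\mu)}\qquad(\lambda_i\in\Sigma),$$
which is $R$-boundedness. So (F1) and (F2) give
$$\|\varphi(A)f\|_{L^r(\mu)}\le C\|\varphi\|_\infty\|f\|_{L^r(\mu)},\qquad1<r<\infty. \tag{5.2}$$

We pass to Lebesgue measure by a good-$\lambda$ argument in the spirit of [AM].

**Proposition 4.** If (3.2) holds and $q<p<\infty$, then on $L^p(D,dx)$
$$\|\lambda R(\lambda)\|\le C\quad(\lambda\in\Sigma),\qquad\|\varphi(A)\|\le C\|\varphi\|_\infty\quad(\varphi\in H_0^\infty(\Sigma_\omega)).$$

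*Proof.* Fix $s>1$ with $qs<p$. The first bound follows from (4.1) and (3.4).

For the second, let $\|\varphi\|_\infty\le1$, $f\in L^\infty(D)$ and $g=\varphi(A)f$. By Lemma 1 and (5.1), $g\in C_0(D)$. For dyadic cubes $Q\subset Q_0=[0,1)^n$ of side $\ell_Q$, set
$$\alpha_Q=\sup_Q|T(\ell_Q^2)g|,\qquad g^*(x)=\sup_{Q\ni x}\alpha_Q .$$
Then $|g|\le g^*\le\|g\|_\infty$ on $Q_0$. The set $\{g^*>t\}$ is the disjoint union of the maximal cubes with $\alpha_Q>t$. We claim that, for each such cube $Q$ and all small $\gamma>0$,
$$\mu\big(Q\cap\{g^*>2t,\ M_sf\le\gamma t\}\big)\le C\gamma^s\mu(Q). \tag{5.3}$$

Put $\ell=\ell_Q$, $f_1=f\mathbf 1_{3Q}$, $f_2=f-f_1$ and $g_1=\varphi(A)f_1$. Let $x$ belong to the set in (5.3). By maximality there is a dyadic cube $Q'\subset Q$, of side $\ell'$, with $x\in Q'$ and $\alpha_{Q'}>2t$. We show that $M_sg_1(x)\ge t/C$.

If $Q=Q_0$, then $g=g_1$, and this follows from (4.2). Otherwise write
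$$T(\ell'^2)g=T(4\ell^2)g+\big(T(\ell'^2)-T(4\ell^2)\big)g_1+\psi(A)f_2,$$
where $\psi(z)=(e^{-\ell'^2z}-e^{-4\ell^2z})\varphi(z)$. We estimate the three terms on $Q'$.

The first is at most $t$, because the parent $\hat Q$ of $Q$ has $\alpha_{\hat Q}\le t$. The second is at most $CM_sg_1(x)$, by (4.2) for $Q'$ and $\hat Q$.

For the third, let $y\in Q'$. The function $f_2$ vanishes on $B(y,\ell)$. For $r\ge\ell$, doubling gives $\langle f\rangle_{B(y,r)}\le CM_sf(x)\le C\gamma t$. Also $|\psi(z)|\le4\ell^2|z|$ on $\Gamma$. Hence (4.1) and (5.1) give
$$|\psi(A)f_2(y)|\le C\gamma t\int_0^\infty\ell^2e^{-\eta\ell\sqrt\xi}\,d\xi\le C\gamma t .$$
For small $\gamma$ this is at most $t/2$. So $M_sg_1(x)\ge t/C$, as asserted.

If the set in (5.3) is nonempty, then the weak-type maximal inequality and (5.2) bound its $\mu$-measure by
$$Ct^{-s}\|g_1\|^s_{L^s(\mu)}\le Ct^{-s}\int_{3Q}|f|^s\,d\mu\le C\gamma^s\mu(Q).$$
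This proves (5.3).

Now apply (3.5) and sum over the maximal cubes:
$$|\{g^*>2t\}|\le C\gamma^{s\vartheta}|\{g^*>t\}|+|\{M_sf>\gamma t\}| .$$
Integrate against $t^{p-1}dt$ and fix $\gamma$ small. Since $\|g^*\|_{L^p(Q_0)}$ is finite, the first term on the right can be absorbed. Thus $\|g\|_p\le C\|M_sf\|_p\le C\|f\|_p$. ∎

## 6. Proof of Theorem A

Translate $D_j$ and divide lengths by $3\operatorname{diam}D_j$. Outside $D_j$, cut the coefficients of $L_k$ off to those of $\Delta$, and extend them periodically. This produces the smooth model. The bounds of Proposition 4 and the bound $\|\lambda R(\lambda)\|_{\infty\to\infty}\le C$ from Lemma 1 are invariant under dilation. They therefore hold for $R_{jk}$, uniformly in $j$ and $k$.

**The limits.** Fix $j$, $\lambda>0$ and a bounded $f$. By the global Hölder estimate [GT, Cor. 9.29], the sequence $(R_{jk}(\lambda)f)_k$ is relatively compact in $C_0(D_j)$. Choose a diagonal subsequence that converges for all $j$, all rational $\lambda>0$ and all polynomials $f$ with rational coefficients. By density, the uniform bounds and Vitali's theorem, $R_{jk}(\lambda)$ converges strongly on $L^p$ to an operator $R_j(\lambda)$, for all $\lambda\in\Sigma$ and $p>p_0$.

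For $\lambda>0$ and $f\ge0$, the maximum principle shows that $R_j(\lambda)f$ is nonnegative and increases with $j$. It is bounded in $L^p$, so it converges in $L^p$. By Vitali's theorem again, $R_j(\lambda)$ has a strong limit $R(\lambda)$ for every $\lambda\in\Sigma$. The resolvent identity and the bound $\|\lambda R(\lambda)\|\le C$ pass to both limits.

**Strong solutions.** Let $u\in C_0(\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ be real, with $f=u-Lu\in L^p$. ABP gives
$$\sup_{D_j}|u-R_{jk}(1)f|\le\sup_{\partial D_j}|u|+C_j\|(L-L_k)u\|_{L^n(D_j)}. \tag{6.1}$$
Letting $k\to\infty$ and then $j\to\infty$, we get $u=R(1)f$.

In particular, $\lambda R(\lambda)u-u=R(\lambda)Lu$ for $u\in C_c^\infty(\Omega)$. So $\lambda R(\lambda)\to I$ strongly as $\lambda\to+\infty$. The operators $R(\lambda)$ have a common kernel and a common range. Hence they are injective with dense range, and $R(\lambda)=(\lambda+A_p)^{-1}$ for a closed, densely defined operator $A_p$. By (6.1), $A_p$ acts as $-L$ on the stated class of functions.

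**Parts (a)–(c).** We have just proved (a). Part (b) follows from Proposition 4 by dominated convergence in (5.1). Part (c) follows from (b) and (F3).

**Part (d).** The supremum norm bound passes to the limit. So does the bound $R(\lambda):L^n\to L^\infty$ for $\lambda>0$ given by ABP. By interior Hölder estimates, $R(1)f$ is continuous in $\Omega$ for bounded $f$.

Suppose $e\in C_0(\Omega)$. Since $|R(1)f|\le\|f\|_\infty e$, the resolvent identity shows that every $R(\lambda)$ maps $L^\infty$ into $C_0(\Omega)$. For $u\in C_c^\infty(\Omega)$ we have $\lambda R(\lambda)u-u=R(\lambda)Lu\to0$ uniformly. So the part of $A_p$ in $C_0(\Omega)$ is densely defined and satisfies the estimate in (a). This gives a bounded holomorphic $C_0$-semigroup.

Conversely, suppose the part of $-A_p$ in $C_0(\Omega)$ is a generator. Then $R(\lambda)C_0(\Omega)\subset C_0(\Omega)$ for large $\lambda$. By density and the $L^n\to L^\infty$ bound, $D(A_n)=R(\lambda)L^n\subset C_0(\Omega)$. Hence $e\in C_0(\Omega)$.

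Now assume the density condition at $x_0$, and let $m(r)=\sup_{\Omega\cap B(x_0,r)}e$. Extended by zero, $R_{jk}(1)1$ is a subsolution with right side $1$, and it vanishes outside $\Omega$. Apply the elliptic weak Harnack inequality, with the same convex truncation as in Lemma 1, and pass to both limits. For some $\theta'>0$ and a sequence of radii tending to zero, this gives
$$m(r)\le(1-\theta')m(2r)+Cr^2 .$$
Thus $m(0+)=0$.

**Part (e).** For bounded $f$, the Dirichlet problem for $1-L$ on $D_j$ has a $W^{2,n}$ solution [CFL], [Kr]. By the argument for (6.1), it equals $R_j(1)f$ for every approximation. By monotonicity, the limit in $j$ does not depend on the exhaustion. This proves uniqueness.

To obtain all $p>1$, mollify the VMO extension of $a$, and use one dilation and one cutoff for all $j$. The VMO moduli are then uniformly controlled. Lemma 2 supplies every $q>1$, and the proof above applies. ∎

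**Continuous coefficients.** Suppose $\Omega$ is bounded and $a\in C(\overline\Omega)$. Interior estimates show that $R(1)f\in W^{2,n}_{\rm loc}$ and $(1-L)R(1)f=f$ for $f\in L^n$. So $e\in C_0(\Omega)$ holds exactly when $u-Lu=f$ is solvable in $C_0(\Omega)\cap W^{2,n}_{\rm loc}$ for every $f\in L^n$. By [AS, Prop. 2.1 and Thm. 2.2],
$$\Omega\text{ is }L\text{-regular}\iff e\in C_0(\Omega). \tag{6.2}$$
Thus Theorem A contains the generation theorem of [AS] on $C_0(\Omega)$. Also, the two formulations of condition 1 in Theorem B agree.

## 7. The range of exponents

On $B_1$ take $a=I+(\kappa-1)\,x\otimes x/|x|^2$ and $b=c=0$. Put $d=1+(n-1)/\kappa$. For radial functions,
$$Lh=\kappa\big(h''+(d-1)h'/r\big).$$
Given $\lambda\in\mathbb C$, let $h\not\equiv0$ solve $Lh=\lambda h$ on $(0,1]$ with $h(1)=0$. The indicial roots at $0$ are $0$ and $2-d$, so $|h|+|h'|=O(r^{1-d})$.

Inside $B_\varepsilon$, replace $h$ by the function $c_1+c_2r^2$ that matches it to first order at $r=\varepsilon$. The result $u_\varepsilon$ lies in $C_0(B_1)\cap W^{2,\infty}(B_1)$. Its $L^p$ norm stays away from zero, while
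$$\|\lambda u_\varepsilon-Lu_\varepsilon\|_p=O(\varepsilon^{n/p-d}).$$
So for $p<n/d=n\kappa/(\kappa+n-1)$, every extension of $L$ from these functions has empty resolvent set. This threshold tends to $n$ as $\kappa\to\infty$. Hence $[n,\infty)$ is exactly the range of finite exponents in which Theorem A holds for all uniformly elliptic operators.

When $b=0$, any improved ABP exponent can be inserted in (3.3). For $n=2$, the theorem of [AIM] then gives the range $p>2\kappa/(\kappa+1)$. By the example, this is sharp up to the endpoint. For $n\ge3$, the recent preprint [CTW] supplies an explicit exponent.

## 8. A summation principle for supersolutions

From now on $\Omega$ is bounded, $x_0=0$, and balls are centred at $0$ unless a centre is given.

Fix Pucci operators $\mathcal P^\pm$. In this section a *subsolution* is an upper semicontinuous viscosity solution of $\mathcal P^+(D^2z)\ge0$. A *supersolution* is a lower semicontinuous viscosity solution of $\mathcal P^-(D^2v)\le0$. The results we quote from [CC] extend to semicontinuous functions by inf- and sup-convolution.

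Supersolutions of a nonlinear equation cannot in general be added. The following two lemmas replace addition. A similar pairing of Harnack-type estimates is used in [TW].

**Lemma 5.** Let $v\ge0$ be a supersolution in $B_{2r}$, and let $z\ge0$ be a bounded subsolution in $B_r$. If $z\le v$ on $B_r\setminus B_{r/4}$, then
$$\sup_{B_{r/2}}z\le C\inf_{B_r}v .$$

*Proof.* By the maximum principle it suffices to bound $z(y)$ for $|y|=r/2$. The weak Harnack inequality gives $(r^{-n}\int_{B_r}v^\varepsilon)^{1/\varepsilon}\le C\inf_{B_r}v$ for some $\varepsilon>0$. The local maximum principle holds for every positive exponent, so $z(y)\le C(r^{-n}\int_{B(y,r/4)}z^\varepsilon)^{1/\varepsilon}$. Both estimates are in [CC, Thm. 4.8]. Since $z\le v$ on $B(y,r/4)$, the lemma follows. ∎

**Lemma 6.** Let $B^j$, $j\ge J$, be balls with $2B^{j+1}\subset B^j$. Let $w_j:B^j\to[0,1]$ be supersolutions that equal $1$ near $B^j\setminus\Omega$. Suppose that $\tau_j=\inf_{B^{j+1}}w_j$ is summable.

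Let $h\in C(\Omega)$ satisfy $h\le1$ in $\Omega$ and $h\le0$ outside $B^{J+1}$. Suppose each $h-w_j$ is a subsolution in $\Omega\cap B^j$. Then
$$\liminf_{\Omega\ni x\to0}h(x)\le C\sum_{j\ge J}\tau_j .$$

*Proof.* For $m\ge0$, the function $(h-w_j-m)^+$, extended by zero outside $\Omega$, is a subsolution in $B^j$. We show by induction that
$$h\le w_j+m_j\ \text{ in }\Omega\cap\tfrac12B^j,\qquad m_j=C\sum_{J\le i<j}\tau_i .$$
For $j=J$ this is the maximum principle. If it holds for $j$, then $z=(h-w_{j+1}-m_j)^+$ satisfies $z\le w_j$ in $B^{j+1}$. Lemma 5 gives $z\le C\tau_j$ in $\frac12B^{j+1}$, which is the claim for $j+1$.

Now choose $x_j\in B^{j+1}$ with $w_j(x_j)\to0$. For large $j$ these points lie in $\Omega$, and they tend to $0$. ∎

## 9. Proof of Theorem B

### Condition 2 implies condition 3

Take $\alpha=n-p$. Subadditivity of capacity gives $\operatorname{cap}_p(E_k,B_{2r_k})\le C\mathcal H^\alpha_\infty(E_k)$. The normalized capacities are bounded, and $1/(p-1)>1$. Hence $\gamma_k(p)\le Cr_k^{-\alpha}\mathcal H_\infty^\alpha(E_k)$.

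### Condition 3 implies condition 1

We follow Landis. Condition 3 is invariant under linear changes of variable, so we may assume $a(0)=I$. Fix $t\in(n-2,\alpha)$. With $\xi=(x-y)/|x-y|$,
$$L_0|x-y|^{-t}=t|x-y|^{-t-2}\big[(t+2)\,a\xi\cdot\xi-\operatorname{tr}a-b\cdot(x-y)\big].$$
This is nonnegative for $x\ne y$ near $0$. Also $L_0|x|^2\ge1$ near $0$.

Let $r=r_k$ be small. Frostman's lemma gives a measure $\nu$ on $E_k$ with $\nu(B(y,\rho))\le(\rho/r)^\alpha$ for all $y,\rho$, and with mass $h_k\ge C^{-1}r^{-\alpha}\mathcal H^\alpha_\infty(E_k)$. Since $t<\alpha$, the potential
$$U(x)=\int(r/|x-y|)^t\,d\nu(y)$$
is bounded by a constant $C_1$ independent of $k$. The function $V=(U-3^{-t}h_k)/C_1$ is at most $1$ everywhere and at most $0$ on $\partial B_{4r}$. On $B_r$ it is at least $c_1h_k$, where $c_1=(2^{-t}-3^{-t})/C_1$.

Let $m(r)=\sup_{\Omega\cap B_r}e$. The function $e_j=R_j(1)1$ satisfies $-L_0e_j\le1$. The maximum principle in $D_j\cap B_{4r}$ therefore gives
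$$e_j\le m(4r)(1-V)+16r^2-|x|^2 .$$
Letting $j\to\infty$, we obtain
$$c_1h_k\,m(0+)\le m(4r_k)-m(r_k)+16r_k^2 .$$
The right side is summable, while $\sum h_k=\infty$. So $m(0+)=0$. This holds at every boundary point, and (6.2) applies.

### Condition 1 implies condition 2

Suppose $\sum_k\gamma_k(p)<\infty$ for every $p\in(1,2)$. We construct a continuous field $a$ such that $\Omega$ is not regular for $a:D^2$. Below, $|X|$ is the Frobenius norm, and $\mathcal P^\pm$ have ellipticity constants $3/4$ and $5/4$.

**Step 1: potentials.** Choose $p_k\in[7/4,2)$ tending to $2$ so slowly that $\varepsilon_k=\gamma_k(p_k)+2^{-k}$ is summable. Choose smooth compact neighbourhoods $Z_k\subset B_{2r_k}$ of $E_k$ with
$$r_k^{\,p_k-n}\operatorname{cap}_{p_k}(Z_k,B_{2r_k})\le\varepsilon_k^{\,p_k-1}.$$
Let $v_k$ be the $p_k$-capacitary potential of $Z_k$ in $B_{2r_k}$. It is a continuous weak $p_k$-supersolution, with $0\le v_k\le1$ and $v_k=1$ on $Z_k$ [HKM].

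Let $m=\inf_{B_{r_{k+1}}}v_k$. Testing the equation with $\min(v_k,m)-mv_k$ gives
$$m\operatorname{cap}_{p_k}(Z_k,B_{2r_k})=\int_{\{v_k<m\}}|\nabla v_k|^{p_k}\ge m^{p_k}\operatorname{cap}_{p_k}(\overline B_{r_{k+1}},B_{2r_k}).$$
Hence, with $C$ independent of $k$,
$$\inf_{B_{r_{k+1}}}v_k\le C\varepsilon_k. \tag{9.1}$$

Moreover, in the viscosity sense,
$$\Delta v_k-(2-p_k)|D^2v_k|\le0\quad\text{in }B_{2r_k}. \tag{9.2}$$
Otherwise some quadratic polynomial $\phi$ would touch $v_k$ strictly from below, with invertible Hessian $X$ and $\operatorname{tr}X>(2-p_k)|X|$. Then $\Delta_{p_k}\phi>0$ away from the single critical point of $\phi$. Its flux is locally bounded, so $\phi$ is a weak subsolution across that point too. Adding a small constant to $\phi$ contradicts the comparison principle on a small ball.

In particular, $v_k$ is a supersolution in the sense of Section 8.

**Step 2: one equation for all scales.** Choose strictly decreasing radii $\rho_k\le r_{k+3}$ with $\overline B_{\rho_k}\subset\operatorname{int}Z_k$. Choose a continuous $\sigma:\mathbb R^n\to[0,1/4]$, smooth away from $0$, with $\sigma(0)=0$ and
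$$\sigma(x)\ge2-p_k\quad\text{whenever }|x|\ge\rho_k .$$
This is possible because $p_k\to2$. Define the concave, uniformly elliptic operator
$$\mathcal F(X,x)=\operatorname{tr}X-\sigma(x)|X| .$$

We need two radial functions that tend slowly to infinity at $0$. Put
$$\Psi(x)=1+\sum_{i\ge1}\big(1-|x|^{1/T_i}\big),\qquad0<|x|<1 .$$
Here $T_i\ge2^i$ is so large that $\sum_k\varepsilon_k(1-\rho_k^{1/T_i})\le2^{-i}$. Then $\Psi$ is smooth, radially decreasing and superharmonic. It tends to infinity at $0$, and
$$\sum_k\Psi(\rho_k)\varepsilon_k<\infty. \tag{9.3}$$
Choose indices $2\le k_1<k_2<\cdots$ with $\Psi(r_{k_j})\ge2^j$. Then choose a smooth, radially nonincreasing $\Phi$ with
$$1\le\Phi\le\Psi,\qquad\Phi(\rho_{k_j})\le j,\qquad\Phi(x)\to\infty\text{ as }x\to0 .$$

Next we enlarge the complement of $\Omega$. Around each $y\in E_1\setminus\{0\}$ take a closed ball of radius less than $|y|/2$. Take it so small that it lies in $\operatorname{int}Z_k$ when $r_k\ge|y|$ and misses $\overline B_{r_k}$ when $r_k<|y|$. Finitely many such balls cover the part of $E_1$ in each closed dyadic annulus. Let $N$ be the union of the selected balls and $\{0\}$. Then $N$ is closed, and
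$$E_1\subset N,\qquad N\cap\overline B_{r_k}\subset\operatorname{int}Z_k\quad\text{for all }k .$$
Put $G=B_{1/2}\setminus N$, so that $G\subset\Omega$.

With $\beta(x)=|\mathcal F(D^2\Phi,x)|$, consider the problem
$$\mathcal F(D^2u,x)+\beta(x)(\Phi-u)^+=0\ \text{ in }G,\qquad u=\Psi\ \text{ on }\partial G\setminus\{0\}. \tag{9.4}$$
The functions $\Phi-1$ and $\Psi$ are respectively a subsolution and a supersolution of this equation.

On $G\setminus\overline B_{r_l}$ the equation has Lipschitz coefficients and is monotone in $u$, and every boundary point has an exterior ball. Perron's method [CIL] gives a continuous solution there with boundary values $\Psi$. It lies between $\Phi-1$ and $\Psi$. The interior estimates of Evans–Krylov and Caffarelli [CC, Chs. 6 and 8] and the exterior ball barriers are locally uniform in $l$. A subsequence therefore converges to a solution $u$ of (9.4). This solution has locally Hölder second derivatives in $G$, is continuous on $\overline G\setminus\{0\}$, and satisfies
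$$\Phi-1\le u\le\Psi .$$

**Step 3: $u$ is much smaller than $\Psi$ along a sequence.** Let $V_k=\Psi(\rho_k)v_k$. Define
$$m_1=\Psi(\rho_1),\qquad m_{k+1}=\max\big(m_k,\Phi(\rho_{k+1})\big)+C\Psi(\rho_k)\varepsilon_k .$$
For a suitable $C$ we claim that
$$u\le V_k+m_k\quad\text{in }(G\cap B_{r_{k+1}})\setminus B_{\rho_k}. \tag{9.5}$$
For $k=1$ this follows from $u\le\Psi$.

Assume (9.5) for $k$, and let $m=\max(m_k,\Phi(\rho_{k+1}))$. In $B_{r_{k+1}}$, define $z=(u-V_{k+1}-m)^+$ on $G\setminus B_{\rho_{k+1}}$ and $z=0$ elsewhere. Since $u\le\Psi$, the function $z$ vanishes on $Z_{k+1}$. This set is a neighbourhood of both $N\cap B_{r_{k+1}}$ and $\overline B_{\rho_{k+1}}$. So $z$ is continuous.

Suppose a test function $\phi$ touches $z$ from above at a point $x$ with $z(x)>0$. There $u>\Phi$, so $\mathcal F(D^2u,x)=0$. Also $\sigma(x)\ge2-p_{k+1}$, so (9.2) gives $\mathcal F(D^2u-D^2\phi,x)\le0$. Subtracting, we get $\mathcal P^+(D^2\phi)\ge0$. At zeros of $z$ this inequality is automatic. Thus $z$ is a subsolution.

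By (9.5), $z\le V_k$ on $B_{r_{k+1}}\setminus B_{r_{k+3}}$. Lemma 5 and (9.1) give $z\le C\Psi(\rho_k)\varepsilon_k$ on $B_{r_{k+2}}$. This proves (9.5) for $k+1$.

By (9.3), $m_k\le\Phi(\rho_k)+C'$ with $C'$ independent of $k$. For large $k$, (9.1) provides $x_k\in B_{r_{k+1}}$ with $v_k(x_k)\le2C\varepsilon_k<1$. Then $x_k\notin Z_k$, so $x_k\in G\setminus B_{\rho_k}$. Hence (9.5) gives
$$u(x_k)\le\Phi(\rho_k)+C''. \tag{9.6}$$

**Step 4: the linear operator.** Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Define
$$a=I-\chi(u/\Psi)\,\sigma\,\frac{D^2u}{\sqrt{1+|D^2u|^2}}\ \text{ in }G,\qquad a=I\ \text{ elsewhere}.$$
We have $a=I$ near every point of $\partial G\setminus\{0\}$, and $|a-I|\le\sigma$. So $a$ is continuous on $\mathbb R^n$ and locally Hölder continuous away from $0$. Its eigenvalues lie in $[3/4,5/4]$. Multiplying by $4/3$ gives the normalization (1.1) and does not affect regularity.

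Put $w=u+1-|x|^2$. Wherever $u\le\Psi/2$,
$$a:D^2w\le\mathcal F(D^2u,x)+\sigma-2\operatorname{tr}a<0 .$$
On $B^j=B_{r_{k_j}}$ define
$$w_j=\min\big(2w/\Psi(r_{k_j}),\,1\big)\ \text{ in }G,\qquad w_j=1\ \text{ on }N .$$
Then $w_j=1$ near $N\cap B^j$. Away from $0$ this follows from the boundary condition in (9.4), and at $0$ it follows from $u\ge\Phi-1$. Where $w_j<1$ we have $u<\Psi/2$, and hence $a:D^2w_j<0$. So $w_j$ is a supersolution. By (9.6) with $k=k_{j+1}$,
$$\tau_j=\inf_{B^{j+1}}w_j=O(j2^{-j}).$$

**Step 5: irregularity.** Suppose $\Omega$ were regular for $a:D^2$. Let $h_0\in C(\overline\Omega)$ solve $a:D^2h_0=0$ with boundary values $|x|^2$. Then $h_0\ge|x|^2$ by the maximum principle, and $h_0\in C^2(\Omega)$ by Schauder theory.

The function $h=1-h_0/r_{k_{J+1}}^2$ satisfies the hypotheses of Lemma 6, and it tends to $1$ at $0$. Therefore $1\le C\sum_{j\ge J}\tau_j$ for every $J$. This is impossible. ∎

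## 10. Proof of Theorem C

Let $U$ be the upper Perron solution for $F$ with data $-|x|^2$. Thus $U$ is the infimum of the $F$-supersolutions $\phi$ in $\Omega$ whose lower limits on $\partial\Omega$ are at least $-|x|^2$. It is a bounded continuous solution, and $U\le-|x|^2$.

By the barrier characterization in [LL, §2], the point $0$ is regular exactly when $U(x)\to0$ as $x\to0$, both for $F$ and for $\tilde F$. So it suffices to prove that $U\to0$ if and only if $\sum_kc_k(F)=\infty$.

Suppose $U\not\to0$. Then $m(r)=\inf_{\Omega\cap B_r}U$ has a limit $m(0+)<0$. Let $r=r_k$ be small, and let $\phi$ be in the Perron class. Extend $\min(\phi,-5r^2)$ by the constant $-5r^2$ to $B_{2r}\setminus\Omega$. The function
$$\frac{\min(\phi,-5r^2)-m(2r)}{-5r^2-m(2r)}$$
is then admissible in the definition of $c_k(F)$. Taking the infimum over $\phi$ gives
$$m(r_k)-m(2r_k)\ge c_k(F)\big(|m(0+)|-5r_k^2\big).$$
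Hence $\sum_kc_k(F)<\infty$.

Conversely, suppose $\sum_kc_k(F)<\infty$. Choose admissible functions $v_k$ with $\sum_k\inf_{B_{r_k}}v_k<\infty$, and put $w_k=\min(2v_k,1)$. By lower semicontinuity, $w_k=1$ near $E_k$. By the weak Harnack inequality, $\tau_k=\inf_{B_{r_{k+1}}}w_k$ is summable.

The difference of an $F$-solution and an $F$-supersolution is a Pucci subsolution [CC, Thm. 5.3]. So Lemma 6 applies with $B^k=B_{r_k}$ and $h=1+U/r_{J+1}^2$. For large $J$ it gives $\liminf_{x\to0}h<1$. Thus $U\not\to0$. ∎
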